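# A Counting Proof of the Optimality of Hybrid Digital Analog Codes with Side Information

Claude

*Autonomous unpublished manuscript*

**Abstract.** We revisit the transmission of a Gaussian source over a Gaussian channel, with interference known only to the transmitter and side information known only to the receiver. Wilson, Narayanan and Caire showed that a hybrid digital analog code with one codebook, no binning and no explicit quantization attains the optimal distortion. We give a short proof from first principles. The codebook is made so sparse that at block length $N$ the encoder has only about $\ln N$ codewords to choose from, and a union bound shows that *every one of them* would work. The only tools are Chebyshev's inequality and the scaling of the volume of a ball. The same counts give infinite families of optimal schemes and the distortion under a signal-to-noise ratio mismatch.

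## I. Introduction and Problem Statement

Suppose that $N$ i.i.d. samples of a Gaussian source $V=V'+Z$ are to be sent in $N$ uses of the channel

$$\mathbf y=\mathbf x+\mathbf s+\mathbf w$$

with average input power at most $P$. The side information $V'$, the innovation $Z$, the interference $S$ and the noise $W$ are independent zero-mean Gaussian variables, with variances $\sigma_v^2-\sigma_z^2$, $\sigma_z^2$, $Q$ and $\sigma^2$. The transmitter sees $(\mathbf v,\mathbf s)$ and the receiver sees $(\mathbf y,\mathbf v')$.

Even if $\mathbf s$ and $\mathbf v'$ are revealed to both ends, a source of variance $\sigma_z^2$ must cross a channel of capacity $C=\frac12\log(1+P/\sigma^2)$. By Shannon's converse, the mean-squared error is therefore at least

$$D_{opt}=\frac{\sigma_z^2}{1+P/\sigma^2}.$$

Wyner–Ziv coding followed by Costa coding approaches this bound [2], [3]. Wilson, Narayanan and Caire [1] showed that a hybrid digital analog (HDA) scheme also does so, without bins and without a source quantizer. Their HDA Costa and HDA Wyner–Ziv schemes are the cases $\sigma_z=\sigma_v$ and $Q=0$. Extending [4], they also gave infinitely many other optimal schemes. In this paper we give an elementary proof of these results.

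The difficulty is that the encoder's choice of codeword depends on the whole codebook, so the usual channel coding argument does not apply as it stands. The typicality argument in [1] does not address this point, and the known treatments each use a separate tool.

- Lapidoth and Tinguely [5] handle the dependence geometrically for spherical codes. Minero, Lim and Kim [6] bound the conditional law of the codewords that were not chosen, and reach Gaussian alphabets by discretization.
- Song, Cuff and Poor [7] analyze hybrid coding with a likelihood encoder and soft covering.
- Kochman and Zamir [8] obtain $D_{opt}$ with a dithered lattice. They rely on the existence of lattices that are good for both covering and channel coding; see [9] for a simpler existence proof under relaxed requirements.
- The shortest general route we know is the Poisson matching lemma of Li and Anantharam [10]. It determines the law of a point selected from a Poisson process and bounds the probability that a second selection differs. To apply it here, one must also handle the information densities, the power constraint and the unbounded distortion.

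Our proof never examines the encoder's choice. We keep the list of possible choices short, and count the entries that would fail. The counts involve only single codewords and pairs of codewords with fixed indices, which are independent by construction. The power constraint and the error after a decoding failure are controlled by the radii of two balls.

The auxiliary variable and its coefficients are those of [1] and [8], and the coefficient $\alpha$ is Costa's [2]. Random points in a ball and volume ratios go back to Shannon [11], counting pairs of codewords is familiar from packing lemmas [12], and controlling a noise vector through its norm alone appears in [9]. Our contribution is the union bound over all of the encoder's choices, which we have not found in earlier proofs of this result.

Section II contains the scheme and the complete proof of its optimality. Section III treats the infinite families, and Section IV treats signal-to-noise ratio (SNR) mismatch.

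Capital letters denote scalar random variables and bold letters the corresponding vectors. The variance of $F$ is $\sigma_f^2$. We normalize $\langle\mathbf a,\mathbf b\rangle=\frac1N\sum_i a_ib_i$ and $|\mathbf a|^2=\langle\mathbf a,\mathbf a\rangle$. The ball $B(\mathbf c,p)=\{\mathbf u:|\mathbf u-\mathbf c|^2\le p\}$ has volume proportional to $p^{N/2}$. The symbol $\log$ means $\log_2$.

## II. Sending a Gaussian Source with Interference Known to the Transmitter and Side Information Known to the Receiver

### A. Hybrid digital analog coding scheme

Let $\alpha=P/(P+\sigma^2)$, fix $0<\epsilon<\alpha P$, and define $\kappa>0$ by $\kappa^2\sigma_z^2=\alpha P-\epsilon$. Let $X\sim\mathcal N(0,P)$ be independent of $(S,V',Z,W)$, and set

$$T=\alpha S+\kappa V,\qquad U=T+X,\qquad Y=X+S+W.$$

The receiver will predict $U$ by $\alpha Y+\kappa V'$. The prediction error is

$$E=U-\alpha Y-\kappa V'=\kappa Z+(1-\alpha)X-\alpha W. \tag{1}$$

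Since $(1-\alpha)^2P+\alpha^2\sigma^2=(1-\alpha)P$, we have $\sigma_e^2=P-\epsilon$. With $\beta=\kappa\sigma_z^2/\sigma_e^2$,

$$D_\epsilon:=\operatorname{Var}(Z-\beta E)=\sigma_z^2\,\frac{(1-\alpha)P}{P-\epsilon}=D_{opt}\,\frac{P}{P-\epsilon}. \tag{2}$$

Fix $\delta>0$ with $\sigma_e^2+\delta<P$. The scheme is as follows.

1. **Codebook generation.** Draw $\mathbf u_1,\dots,\mathbf u_M$ independently and uniformly from $K=B(\mathbf 0,\sigma_u^2+\delta)$. Take the least $M$ for which
$$\lambda:=M\,\frac{\operatorname{vol}B(\mathbf 0,P)}{\operatorname{vol}K}=M\Big(\frac{P}{\sigma_u^2+\delta}\Big)^{N/2}\ge\ln N. \tag{3}$$
Then $\lambda\le1+\ln N$.

2. **Encoding.** Let $\mathbf t=\alpha\mathbf s+\kappa\mathbf v$. Call the codewords in $B(\mathbf t,P)$ *candidates*. Choose a candidate $\mathbf u$ by any rule and send $\mathbf x=\mathbf u-\mathbf t$. If there is none, send $\mathbf 0$.

3. **Decoding.** Let $\mathbf r=\alpha\mathbf y+\kappa\mathbf v'$. Look for a unique codeword $\hat{\mathbf u}$ in $B(\mathbf r,\sigma_e^2+\delta)$.

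4. **Estimation.** Output $\hat{\mathbf v}=\mathbf v'+\beta(\hat{\mathbf u}-\mathbf r)$. If there is no unique such codeword, output $\mathbf v'$.

**Theorem.** *Let $D>D_\epsilon$ and*
$$R_1>\frac12\log\frac{\sigma_u^2}{P}=\frac12\log\frac{P+\alpha^2Q+\kappa^2\sigma_v^2}{P}.$$
*If $\delta$ is small enough, then for all large $N$ there is a codebook of at most $2^{NR_1}$ words with which this scheme always satisfies $|\mathbf x|^2\le P$ and has $\mathbb E|\mathbf v-\hat{\mathbf v}|^2\le D$. Letting $\epsilon\to0$, the scheme approaches $D_{opt}$.*

### B. Analysis of the scheme

The power constraint holds by construction, and the bound on the codebook size follows from (3). It remains to bound the distortion.

Let $F=aX+G$, where $G$ is a linear combination of $S,V',Z,W$. For a *fixed* $\mathbf x\in B(\mathbf 0,P)$, put $\mathbf f=a\mathbf x+\mathbf g$. Then $|\mathbf f|^2$ has mean $a^2|\mathbf x|^2+\sigma_g^2\le\sigma_f^2$ and variance $(4a^2|\mathbf x|^2\sigma_g^2+2\sigma_g^4)/N\le2\sigma_f^4/N$. By Chebyshev's inequality,

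$$\Pr\{|\mathbf f|^2>\sigma_f^2+\delta\}\le\frac{2\sigma_f^4}{N\delta^2}. \tag{4}$$

Write $\mathbf e(\mathbf x)=\kappa\mathbf z+(1-\alpha)\mathbf x-\alpha\mathbf w$. Call $\mathbf x$ *bad* if

$$|\mathbf e(\mathbf x)|^2>\sigma_e^2+\delta\qquad\text{or}\qquad|\mathbf z-\beta\mathbf e(\mathbf x)|^2>D_\epsilon+\delta.$$

By (4), each fixed $\mathbf x\in B(\mathbf 0,P)$ is bad with probability $O(1/N)$, uniformly in $\mathbf x$.

For every index $i$, put $\mathbf x_i=\mathbf u_i-\mathbf t$ and $\mathbf r_i=\mathbf u_i-\mathbf e(\mathbf x_i)$. By (1), $\mathbf r_i$ is the center the decoder would use if $\mathbf u_i$ were chosen. We now bound three events, none of which refers to the encoder's rule.

**$\mathcal E_1$: there is no candidate.** By (4), $|\mathbf t|^2\le\sigma_t^2+\delta$ except with probability $O(1/N)$. For such $\mathbf t$, half of $B(\mathbf t,P)$ lies in $K$, because $|\mathbf x|^2\le P$ and $\langle\mathbf x,\mathbf t\rangle\le0$ imply $|\mathbf t+\mathbf x|^2\le\sigma_u^2+\delta$. Each codeword is then a candidate with probability at least $\lambda/(2M)$, so

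$$\Pr(\mathcal E_1)\le O(1/N)+e^{-\lambda/2}. \tag{5}$$

**$\mathcal E_2$: some candidate $\mathbf u_i$ has a bad $\mathbf x_i$.** Given $(\mathbf s,\mathbf v',\mathbf z,\mathbf w)$, each $\mathbf x_i$ has density at most $1/\operatorname{vol}K$. The union bound and Fubini's theorem give

$$\Pr(\mathcal E_2)\le\frac{M}{\operatorname{vol}K}\int_{B(\mathbf 0,P)}\Pr\{\mathbf x\text{ is bad}\}\,d\mathbf x=O(\lambda/N). \tag{6}$$

**$\mathcal E_3$: for some candidate $\mathbf u_i$ and some $j\ne i$, the word $\mathbf u_j$ lies in $B(\mathbf r_i,\sigma_e^2+\delta)$.** For a fixed pair $i\ne j$, the word $\mathbf u_j$ is independent of $(\mathbf t,\mathbf u_i,\mathbf r_i)$. The union bound over pairs gives

$$\Pr(\mathcal E_3)\le M^2\,\frac{\operatorname{vol}B(\mathbf 0,P)}{\operatorname{vol}K}\cdot\frac{\operatorname{vol}B(\mathbf 0,\sigma_e^2+\delta)}{\operatorname{vol}K}=\lambda^2\Big(\frac{\sigma_e^2+\delta}{P}\Big)^{N/2}. \tag{7}$$

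Since $\ln N\le\lambda\le1+\ln N$ and $\sigma_e^2+\delta<P$, all three bounds tend to zero.

Outside $\mathcal E=\mathcal E_1\cup\mathcal E_2\cup\mathcal E_3$, whichever candidate the encoder chooses is the only codeword in the decoder's ball. The error $\mathbf v-\hat{\mathbf v}=\mathbf z-\beta\mathbf e(\mathbf x)$ then has squared norm at most $D_\epsilon+\delta$. In every case $|\hat{\mathbf v}-\mathbf v'|\le\beta\sqrt P$. Hence

$$|\mathbf v-\hat{\mathbf v}|^2\le D_\epsilon+\delta+\mathbf 1_{\mathcal E}\,\big(|\mathbf z|+\beta\sqrt P\big)^2. \tag{8}$$

Because $\mathbb E|\mathbf z|^4\le3\sigma_z^4$, the last term has vanishing mean by the Cauchy–Schwarz inequality. Some codebook is at least as good as the average, so taking $\delta<D-D_\epsilon$ proves the theorem. $\blacksquare$

### C. Gaussian codebooks

The codebook in [1] is drawn from the density $q$ of $\mathcal N(\mathbf 0,\sigma_u^2I)$. Such a codebook can also be used, at the same rates. Let $h=\min_Kq$. Discard the words outside $K$, and keep each word $\mathbf u\in K$ independently with probability $h/q(\mathbf u)$.

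Each word now survives with constant density $h$ on $K$, so (3) and (5)–(7) apply with $h$ in place of $1/\operatorname{vol}K$. We have $h=(2\pi e\sigma_u^2)^{-N/2}e^{-N\delta/(2\sigma_u^2)}$, and Stirling's formula gives $\operatorname{vol}B(\mathbf 0,P)=(2\pi eP)^{N/2}2^{o(N)}$. The number of words that must be drawn therefore has rate $\frac12\log(\sigma_u^2/P)+O(\delta)$. Any further words are ignored.

## III. Infinite Families of Optimal Schemes

The superimposed and generalized schemes of [1] contain a digital stream of any rate $R$ with $0<R<C$. We derive them from the same three counts, without appealing to a source or channel coding theorem.

### A. Counting with several codebooks

Consider $\ell\le3$ layers with independent codebooks. Layer $k$ has the scalar model $U_k=T_k+X_k$. Here $X_k\sim\mathcal N(0,P_k)$ is a new independent variable, and $T_k$ is linear in $S,V,X_1,\dots,X_{k-1}$. The codewords of layer $k$ are uniform on $B(\mathbf 0,\sigma_{u_k}^2+\delta)$, and each is placed in an independent uniformly chosen bin. In this section, subscripts refer to layers.

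A *search region* is a ball together with either one bin or all bins. Its *size* is the volume of the ball times the number of bins searched.

- The transmitter takes the layers in order, without looking at later codebooks. In layer $k$ it searches a region with ball $B(\mathbf t_k,P_k)$. The number of codewords is set as in (3), with sizes in place of volumes.
- The receiver searches a region with ball $B(\mathbf r_k,\sigma_{e_k}^2+\delta)$. The center $\mathbf r_k$ is linear in $\mathbf y$, $\mathbf v'$ and the words already decoded, and $E_k$ is the scalar counterpart of $\mathbf u_k-\mathbf r_k$. It confines its search to one bin only if it has already learned the bin of the chosen word.

Let $\theta_k$ be the size of the receiver's region divided by that of the transmitter's. Fix a finite list of linear combinations $F$ of the scalar variables, including every $T_k$ and $E_k$.

**Claim.** *If every $\theta_k$ decays exponentially in $N$, then with probability tending to one all layers are encoded and decoded correctly, and $|\mathbf f|^2\le\sigma_f^2+\delta$ for every listed $F$.*

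*Proof.* First let the $\mathbf x_k$ be independent and uniform on the balls $B(\mathbf 0,P_k)$. Rotational symmetry gives $\mathbb E\langle\mathbf x_j,\mathbf x_k\rangle^2\le P_jP_k/N$ for $j\ne k$. Thus $|\sum a_k\mathbf x_k|^2\le\sum a_k^2P_k+\delta/2$ except with probability $O(1/N)$. By the calculation leading to (4), each listed inequality fails with probability $O(1/N)$.

Call a tuple of codewords from the first few layers a *chain* if the transmitter could choose them in succession. Integrate over $\mathbf x_k=\mathbf u_k-\mathbf t_k$ one layer at a time, as in (6). The expected number of chains that violate a listed inequality involving only their own layers is $O((\ln N)^\ell/N)$.

In particular, with probability tending to one every chain through layer $k-1$ has $|\mathbf t_k|^2\le\sigma_{t_k}^2+\delta$. The $k$th codebook is independent of the earlier choices, so the argument for (5) supplies a candidate in layer $k$.

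Finally, a full chain determines the regions that the receiver searches as long as its decisions are correct. As in (7), the expected number of pairs consisting of a full chain and a second codeword in its $k$th region is $O((\ln N)^{\ell+1}\theta_k)$, which tends to zero. $\blacksquare$

In the schemes below, we put the final estimation error on the list, and the receiver outputs $\mathbf v'$ if a search fails. Then $|\hat{\mathbf v}-\mathbf v'|$ is bounded, and the expected distortion follows as in (8). We take $\epsilon$ small, then $\delta$ smaller still, and put $L=\lceil2^{N(R-\epsilon)}\rceil$.

### B. Superimposed digital and HDA scheme

Split the power as $P_3=(P+\sigma^2)2^{-2R}-\sigma^2$ and $P_2=P-P_3$. The channel input is $\mathbf x_2+\mathbf x_3$, and the receiver decodes the layers in the order 2, 1, 3.

1. **Quantizer, with $L$ bins.** Let $U_1=V+X_1$, where $1+\sigma_z^2/P_1=2^{2(R-2\epsilon)}$. The transmitter searches all bins, and we call the bin of its choice $m$. The receiver searches bin $m$ with $\mathbf r_1=\mathbf v'$. Then $E_1=Z+X_1$ and
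$$\theta_1=L^{-1}\big(2^{2(R-2\epsilon)}+\delta/P_1\big)^{N/2}.$$
The receiver forms the improved side information $\tilde V=V'+\frac{\sigma_z^2}{\sigma_z^2+P_1}E_1$. Its error $\tilde Z=V-\tilde V$ has variance $\tilde\sigma^2=\sigma_z^22^{-2(R-2\epsilon)}$.

2. **Digital stream, with $L$ bins.** Let $U_2=X_2+\alpha_2S$, where $\alpha_2=P_2/(P+\sigma^2)$. The transmitter searches bin $m$. The receiver searches all bins with $\mathbf r_2=\alpha_2\mathbf y$, and so learns $m$. The error $E_2=(1-\alpha_2)X_2-\alpha_2(X_3+W)$ has variance $P_22^{-2R}$, so
$$\theta_2=L\big(2^{-2R}+\delta/P_2\big)^{N/2}.$$

3. **HDA stream, with one bin.** Use Section II-A with power $P_3$, interference $S+X_2$ and side information $\tilde V$. Then $\theta_3=((P_3-\epsilon+\delta)/P_3)^{N/2}$.

All three ratios decay exponentially. By (2), the final error has variance

$$\tilde\sigma^2\,\frac{\sigma^2}{P_3+\sigma^2}\,\frac{P_3}{P_3-\epsilon}=D_{opt}\,2^{4\epsilon}\,\frac{P_3}{P_3-\epsilon},$$

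which tends to $D_{opt}$ as $\epsilon\to0$.

To control the power, put $X_2+X_3$ on the list, and send $\mathbf 0$ if a search fails or $|\mathbf x_2+\mathbf x_3|^2>P+\delta$. Since $D_{opt}$ is continuous in $P$, designing for a slightly smaller power absorbs the extra $\delta$.

Thus every $R\in(0,C)$ gives an optimal scheme. The cases $\sigma_z=\sigma_v$ and $Q=0$ are the superimposed Costa and Wyner–Ziv constructions of [1], up to translating the last codebook by a vector known at both ends.

### C. Generalized hybrid scheme

Now let $V'=0$, so that the transmitter knows $\tilde{\mathbf z}$. Keep layer 1, and replace the other two by a single layer of power $P$ with $L$ bins:

$$U_2=X_2+\alpha S+\kappa_2\tilde Z,\qquad\kappa_2^2\tilde\sigma^2=P2^{-2R}-(1-\alpha)P.$$

The last expression is positive because $1-\alpha=2^{-2C}$. The transmitter searches bin $m$ and sends $\mathbf x_2$. The receiver searches all bins with $\mathbf r_2=\alpha\mathbf y$, and then decodes layer 1.

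The error $E_2=\kappa_2\tilde Z+(1-\alpha)X_2-\alpha W$ has variance $P2^{-2R}$, so $\theta_2=L(2^{-2R}+\delta/P)^{N/2}$ decays exponentially. The receiver adds to $\tilde V$ the best linear estimate of $\tilde Z$ from $E_2$. The remaining variance is

$$\tilde\sigma^2\,\frac{(1-\alpha)P}{P2^{-2R}}=2^{4\epsilon}D_{opt},$$

so this family is optimal as well.

## IV. Performance under SNR Mismatch

Section II-B used only two properties of the scalar model: $E$ is linear in $X,S,V',Z,W$, and $\sigma_e^2<P$. We may therefore keep the encoder, with any $\alpha$ and any $\kappa>0$, and adapt the receiver to the actual noise variance $\sigma_a^2$. Take

$$\mathbf r=\eta\mathbf y+\kappa\mathbf v',\qquad\eta=\frac{P+\alpha Q}{P+Q+\sigma_a^2}.$$

Then $E=\kappa Z+(X+\alpha S-\eta Y)$. The term in parentheses is independent of $Z$ and has variance

$$\nu=\frac{(1-\alpha)^2PQ+(P+\alpha^2Q)\sigma_a^2}{P+Q+\sigma_a^2}.$$

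Whenever $\kappa^2\sigma_z^2+\nu<P$, the proof applies with $\beta=\kappa\sigma_z^2/\sigma_e^2$ and gives the distortion

$$D_a=\frac{\sigma_z^2\,\nu}{\kappa^2\sigma_z^2+\nu}. \tag{9}$$

The quantity $\nu$ is the minimum mean-squared error in estimating $X+\alpha S$ from $Y$, so it is nondecreasing in $\sigma_a^2$. For the parameters of Section II-A it equals $(1-\alpha)P$ at $\sigma_a=\sigma$. Hence (9) holds for every $\sigma_a\le\sigma$, and as $\epsilon\to0$ it becomes

$$D_a=\frac{\sigma_z^2A}{A+P(P+\sigma^2)(P+Q+\sigma_a^2)},\qquad A=Q\sigma^4+\big((P+\sigma^2)^2+PQ\big)\sigma_a^2.$$

This is the mismatch formula of [1]. If $Q=0$, or if we choose $\alpha=1$, then $\nu\le\sigma_a^2$, and (9) gives the distortion exponent 1 found there.

The random codebook does not depend on $\sigma_a$. Summing the last term of (8) over any finite set of noise levels shows that one codebook serves all of them.

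## V. Conclusion

We proved that HDA coding attains the optimal distortion with interference and side information by bounding three events: the encoder has no candidate, some candidate is bad, or some candidate can be confused with another codeword. With about $\ln N$ candidates, we can afford to check all of them, so the dependence between the chosen word and the codebook never enters. The same counts give the superimposed and generalized families and the behavior under SNR mismatch. Unlike [6] and [10], our argument is specific to quadratic cost and distortion, where all the search regions can be taken to be balls.
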